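\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Range}{Range}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\Hk}{H_{\Phi}^{\{k\}}}

\begin{document}

\title[The sum of superoptimal singular values]{A short proof of Condori's
theorem on the sum of superoptimal singular values}
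\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47B35; Secondary 30H10, 46E40}
\keywords{Superoptimal approximation, Hankel-type operator, maximizing vector,
dual extremal function, wandering subspace.}

\begin{abstract}
Let $\Phi$ be an admissible very badly approximable square matrix function on
the unit circle. Condori used Hankel-type operators to describe the least $k$
such that the sum of the superoptimal singular values of $\Phi$ has the form
$\int\trace(\Phi\Psi)$ with $\Psi$ of rank at most $k$ in the unit ball of
$H^1_0$. We prove his theorem from the Hahn--Banach theorem, an elementary
trace inequality and one orthogonal decomposition in $L^2$. The proof uses no
theorem on superoptimal approximation, and it applies to every bounded
rectangular matrix function that has a superoptimal approximant.
\end{abstract}

\maketitle

\section{Introduction}

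The Nehari problem asks for a bounded analytic matrix function that is as close
as possible, in the uniform norm, to a given bounded matrix function $\Phi$ on
the unit circle $\T$. As a rule there are many solutions. Superoptimal
approximation chooses among them by minimizing the singular values of the error
one after another.

We write $\M_{m,n}$ for the $m\times n$ matrices with the operator norm
$\|\cdot\|$, and $s_0(A)\geq s_1(A)\geq\ldots$ for the singular values of $A$.
The same space with the trace norm $\sum_j s_j(A)$ is $\bS_1^{m,n}$. If $X$ is
a finite-dimensional normed space, the norm of $F$ in $L^p(X)$ is the $L^p$
norm of $\zeta\mapsto\|F(\zeta)\|_X$ for normalized Lebesgue measure $\mu$ on
$\T$. The subspace $H^p(X)$ consists of the functions whose Fourier
coefficients of negative index vanish, and $H^p_0(X)=zH^p(X)$. Throughout,
$\Phi\in L^\infty(\M_{m,n})$, $N=\min\{m,n\}$, and $k,\ell\in\{1,\ldots,N\}$.

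\subsection{Superoptimal approximants}

\begin{definition}
A function $Q\in H^\infty(\M_{m,n})$ is a \emph{superoptimal approximant} to
$\Phi$ if it minimizes the sequence
\[
  \esssup_{\zeta\in\T}s_j\big((\Phi-Q)(\zeta)\big),\qquad 0\leq j\leq N-1,
\]
in the lexicographic order. The terms $t_j=t_j(\Phi)$ of the minimal sequence
are the \emph{superoptimal singular values} of $\Phi$, and we put
\[
  \tau(\Phi)=t_0+\ldots+t_{N-1}.
\]
If $Q=0$ is a superoptimal approximant, $\Phi$ is \emph{very badly
approximable}.
\end{definition}

One calls $\Phi$ \emph{admissible} if the essential norm of its Hankel operator
is smaller than every non-zero $t_j$; continuous functions are admissible.
Peller and Young \cite{PY} for $\Phi\in H^\infty+C$, and Peller and Treil
\cite{PT} for admissible $\Phi$, proved that there is exactly one superoptimal
approximant $Q$ and that $s_j(\Phi-Q)=t_j$ a.e. We shall not use these
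theorems. The inequality $s_j(\Phi-Q)\leq t_j$, which is part of the
definition, is enough.

\subsection{The extremal problem and Peller's inequality}

For matrix functions of transposed sizes with integrable product, let
\[
  \langle\Phi,\Psi\rangle=\int_\T\trace\big(\Phi(\zeta)\Psi(\zeta)\big)\,d\mu(\zeta).
\]

\begin{definition}
Let $\cA_k$ be the set of all $\Psi$ in the closed unit ball of
$H^1_0(\M_{n,m})$ such that $\rank\Psi(\zeta)\leq k$ a.e. Put
\[
  \sigma_k(\Phi)=\sup_{\Psi\in\cA_k}|\langle\Phi,\Psi\rangle|,\qquad
  d(\Phi)=\inf_{F\in H^\infty(\M_{m,n})}\|\Phi-F\|_{L^\infty(\bS_1^{m,n})}.
\]
A function $\Psi\in\cA_k$ is \emph{$k$-extremal} for $\Phi$ if
$\langle\Phi,\Psi\rangle=\sigma_k(\Phi)$.
\end{definition}

The last estimate below is due to Peller, and the argument is the one recorded
in \cite[Theorem 1.3]{C}.

\begin{thm}\label{bounds}
We always have $\sigma_k(\Phi)\leq d(\Phi)$. If $\Phi$ has a superoptimal
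approximant, then $d(\Phi)\leq\tau(\Phi)$ and
$\sigma_k(\Phi)\leq t_0+\ldots+t_{k-1}$.
\end{thm}

\begin{proof}
If $A\in\M_{m,n}$, $B\in\M_{n,m}$ and $\rank B\leq k$, then $\rank AB\leq k$,
so
\begin{equation}\label{trace}
  |\trace(AB)|\leq\sum_{j<k}s_j(AB)\leq\|B\|\sum_{j<k}s_j(A).
\end{equation}
For $F\in H^\infty(\M_{m,n})$ and $\Psi\in\cA_k$ we have
$\langle\Phi,\Psi\rangle=\langle\Phi-F,\Psi\rangle$. Hence
\[
  \sigma_k(\Phi)\leq\esssup_{\zeta\in\T}\sum_{j<k}s_j\big((\Phi-F)(\zeta)\big)
  \leq\|\Phi-F\|_{L^\infty(\bS_1^{m,n})}.
\]
The infimum over $F$ gives the first claim. For the other two, take $F$
superoptimal and use $s_j(\Phi-F)\leq t_j$.
\end{proof}

\subsection{What is simplified here?}

The main result of Condori's paper \cite[Theorem 4.13]{C} concerns the least
$k$ for which $\langle\Phi,\Psi\rangle=\tau(\Phi)$ has a solution
$\Psi\in\cA_k$. For square, admissible, very badly approximable $\Phi$, it
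identifies this $k$ through the \emph{order} of $\Phi$, a number defined by
means of Hankel-type operators. (References to \cite{C} are to the arXiv text.)
Condori's proof, the only one known to us, has two parts.

The first part (Lemma 3.1 and Theorems 3.3 and 3.5 of \cite{C}) relates
$k$-extremal functions to maximizing vectors. It rests on a factorization of
$\Psi$, obtained from the description of the invariant subspaces of
vector-valued $L^1$, division by an outer function, and the a.e.\ constancy of
the rank of $\Psi$. The second part is a study of best approximants in the
norm of $L^\infty(\bS_1)$. It passes through Theorem 4.1, Lemma 4.2,
Corollary 4.5, Theorem 4.7, Corollary 4.8 and Lemma 4.9 of \cite{C}, and it
uses the duality formula for $d(\Phi)$ and the constancy theorem of
\cite{PY,PT}.

We dispense with the second part. Each side of Condori's equivalence implies
$\sigma_k(\Phi)\geq\tau(\Phi)$, and this turns all three estimates of
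Theorem \ref{bounds} into equalities, which is all that is needed. We keep the
plan of the first part, and the statements in Section \ref{hankel} are
Condori's. The factorization, however, is proved directly in $L^2$, with none
of the three tools just listed.

Section \ref{duality} records the form of the Hahn--Banach theorem that we use.
Section \ref{hankel} contains the factorization and its consequence for
Hankel-type operators. In Section \ref{sum} we prove Condori's theorem, for
rectangular functions and without admissibility (Theorem \ref{main}). We close
with two examples, which are not part of the proof. One of them answers a
question left open in \cite{C} and shows that Theorem 4.7 there is false as
stated.

\section{Duality in $L^2(\bS_1)$}\label{duality}

By the Hahn--Banach theorem, the distance from a vector $x$ to a closed
subspace of a normed space is the maximum of $|\Lambda(x)|$ over the
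functionals $\Lambda$ of norm at most $1$ that vanish on the subspace. The
trace norm is dual to the operator norm, so $\langle\cdot,\cdot\rangle$
identifies the dual of $L^2(\bS_1^{m,k})$ with $L^2(\M_{k,m})$. Comparing
Fourier coefficients, we see that the annihilator of $H^2(\bS_1^{m,k})$ is
$H^2_0(\M_{k,m})$. Thus, for $Y\in L^2(\bS_1^{m,k})$,
\begin{equation}\label{HB}
  \dist\big(Y,H^2(\bS_1^{m,k})\big)
  =\max\big\{|\langle Y,G\rangle|:\ G\in H^2_0(\M_{k,m}),\ \|G\|_{L^2(\M_{k,m})}\leq1\big\}.
\end{equation}

\section{Factorization, Hankel-type operators and extremal functions}\label{hankel}

The following lemma is Lemma 3.1 of \cite{C} in a slightly different form. Its
antecedents are Sarason's operator-valued Riesz factorization \cite{S} and the
rank $k$ version, for Hilbert--Schmidt norms, of Baratchart, Nazarov and Peller
\cite[\S3]{BNP}. Our proof applies the wandering subspace method of Halmos
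\cite{Ha} and of Helson and Lowdenslager (see \cite{He}) to
$\Psi/\|\Psi\|^{1/2}$. For scalar functions, this way of moving from $H^1$ to
$L^2$ is a familiar part of that method.

\begin{lemma}\label{factor}
Let $\Psi\in H^1_0(\M_{n,m})$ have rank at most $k$ a.e. Then $\Psi=RG$, where
$R\in H^2(\M_{n,k})$, $G\in H^2_0(\M_{k,m})$ and
\[
  \|R(\zeta)\|=\|G(\zeta)\|=\|\Psi(\zeta)\|^{1/2}\quad\text{a.e.}
\]
\end{lemma}

\begin{proof}
We may assume that $\Psi\neq0$. Put $w(\zeta)=\|\Psi(\zeta)\|^{1/2}$ and
$K=\bar z\Psi/w$, with $K=0$ where $w=0$. Then $w\in L^2$ and
$\|K(\zeta)\|=w(\zeta)$. Let $\cL$ be the closure in $L^2(\C^n)$ of the
functions $Kp$, where $p$ is an analytic polynomial with values in $\C^m$.
Then $z\cL\subset\cL$, and every $f\in\cL$ satisfies
\begin{equation}\label{two}
  wf\in H^1(\C^n)\qquad\text{and}\qquad f(\zeta)\in\Range\Psi(\zeta)\ \text{ a.e.}
\end{equation}
Indeed, both properties hold for $f=Kp$. They pass to limits in $L^2$, the first
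by the Cauchy--Schwarz inequality and the second along an a.e.\ convergent
subsequence.

If $f\in z^j\cL$ for every $j\geq0$, then \eqref{two} shows that all Fourier
coefficients of $wf$ vanish, and that $f=0$ where $w=0$. So $f=0$. With
$\cE=\cL\ominus z\cL$ we have
$\cL=\cE\oplus\ldots\oplus z^{j-1}\cE\oplus z^j\cL$ for every $j\geq1$, and
therefore
\begin{equation}\label{wold}
  \cL=\cE\oplus z\cE\oplus z^2\cE\oplus\ldots.
\end{equation}

If $e,e'\in\cE$, then $z^je\perp e'$ for all integers $j\neq0$. This says that
the function $\zeta\mapsto(e(\zeta),e'(\zeta))$ is a.e.\ equal to the constant
$(e,e')_{L^2}$. A finite orthonormal system in $\cE$ is thus orthonormal at
almost every point, and \eqref{two} gives $r:=\dim\cE\leq k$. Let $\Theta$ be
an $n\times r$ matrix function whose columns form an orthonormal basis of
$\cE$. Its values are isometries a.e., and \eqref{wold} reads
$\cL=\Theta H^2(\C^r)$.

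The columns of $K$ lie in $\cL$, so $K=\Theta F$ with $F\in H^2(\M_{r,m})$. Put
$R=w\Theta$ and $G=zF$. Then $RG=\Psi$, both factors have pointwise norm $w$,
and $R\in H^1\cap L^2=H^2$ by \eqref{two}. If $r<k$, append $k-r$ zero columns
to $R$ and $k-r$ zero rows to $G$.
\end{proof}

\begin{definition}
The \emph{Hankel-type operator} of \cite{C} is
\[
  \Hk:H^2(\M_{n,k})\to L^2(\bS_1^{m,k})/H^2(\bS_1^{m,k}),\qquad
  R\mapsto\Phi R+H^2(\bS_1^{m,k}),
\]
where the target space has the quotient norm. A \emph{maximizing vector} is an
$R\neq0$ with $\|\Hk R\|=\|\Hk\|\,\|R\|_{L^2(\M_{n,k})}$.
\end{definition}

The next statement combines Theorems 3.3 and 3.5 of \cite{C}; for $k=1$ see
also Peller \cite{P}.

\begin{thm}\label{attain}
We have $\|\Hk\|=\sigma_k(\Phi)$, and $\Hk$ has a maximizing vector exactly when
$\Phi$ has a $k$-extremal function.
\end{thm}

\begin{proof}
Let $R$ and $G$ run over the closed unit balls of $H^2(\M_{n,k})$ and
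$H^2_0(\M_{k,m})$. The products $RG$ lie in $\cA_k$ by the Cauchy--Schwarz
inequality, and they exhaust $\cA_k$ by Lemma \ref{factor}. So \eqref{HB}, with
$Y=\Phi R$, gives
\[
  \sigma_k(\Phi)=\sup_R\,\max_G|\langle\Phi,RG\rangle|=\sup_R\|\Hk R\|=\|\Hk\|.
\]
Since the maximum over $G$ is always attained, the supremum over $\cA_k$ is
attained if and only if the supremum over $R$ is. The former means that a
$k$-extremal function exists (multiply by a unimodular constant), and the
latter that a maximizing vector exists.
\end{proof}

\section{When is the sum attained?}\label{sum}

\begin{definition}[{\cite[Definition 4.6]{C}}]
The \emph{order} of $\Phi$ is the least $\ell$, if there is one, such that
$H_\Phi^{\{\ell\}}$ has a maximizing vector and $\sigma_\ell(\Phi)=d(\Phi)$.
\end{definition}

We can now prove the main result. Condori's theorem is the case in which $m=n$
and $\Phi$ is admissible and very badly approximable.

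\begin{thm}\label{main}
Suppose that $\Phi\in L^\infty(\M_{m,n})$ has a superoptimal approximant. The
following are equivalent:
\begin{enumerate}
  \item $k$ is the least number such that
        $\langle\Phi,\Psi\rangle=t_0+\ldots+t_{N-1}$ for some $\Psi\in\cA_k$;
  \item $\Phi$ has order $k$, $t_j=0$ for $j\geq k$, and
        $\sigma_k(\Phi)=t_0+\ldots+t_{k-1}$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $\sigma_\ell(\Phi)\leq d(\Phi)$ for all $\ell$, Theorem \ref{attain}
shows that the order of $\Phi$ is the least $\ell$ such that
\begin{equation}\label{order}
  \langle\Phi,\Psi\rangle=d(\Phi)\quad\text{for some }\Psi\in\cA_\ell.
\end{equation}
Each of (1) and (2) implies $\tau(\Phi)\leq\sigma_k(\Phi)$, so we may assume
this inequality. By Theorem \ref{bounds},
\begin{align*}
  \tau(\Phi)&\leq\sigma_k(\Phi)\leq t_0+\ldots+t_{k-1}\leq\tau(\Phi),\\
  \tau(\Phi)&\leq\sigma_k(\Phi)\leq d(\Phi)\leq\tau(\Phi).
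\end{align*}
The first line gives the last two conditions in (2), so (2) says just that
$\Phi$ has order $k$. The second line gives $d(\Phi)=\tau(\Phi)$, so by
\eqref{order} statement (1) says the same.
\end{proof}

In the two examples we use a standard observation. Suppose that
$f\in H^2(\C^n)$ is non-zero, $\Phi f\perp H^2(\C^m)$ and
$\|\Phi f\|_{L^2}=\|f\|_{L^2}$. For $F\in H^\infty(\M_{m,n})$ we have
$\|(\Phi-F)f\|_{L^2}^2=\|f\|_{L^2}^2+\|Ff\|_{L^2}^2$, so
\begin{equation}\label{pyth}
  \|\Phi-F\|_{L^\infty(\M_{m,n})}\geq1,\quad\text{with equality only if }Ff=0.
\end{equation}

\begin{ex}\label{exU}
Example 5.4 of \cite{C} leaves open whether the unitary-valued function
\[
  U=\frac1{\sqrt2}\begin{pmatrix}\bar z&\bar z^2\\-1&\bar z\end{pmatrix}
\]
has order $2$ or has no order. By \eqref{pyth} with $f=(1,z)^{t}$ and
$f=(0,1)^{t}$, zero is the only best approximant to $U$ in the operator norm.
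Thus $U$ is very badly approximable and $t_0=t_1=1$. For
\[
  Q=\begin{pmatrix}0&0\\-\sqrt2&0\end{pmatrix}
  \qquad\text{we have}\qquad
  U-Q=\frac1{\sqrt2}\begin{pmatrix}\bar z\\1\end{pmatrix}
      \begin{pmatrix}1&\bar z\end{pmatrix},
\]
which has the constant singular values $\sqrt2$ and $0$. So $d(U)\leq\sqrt2$.
On the other hand, $zI\in\cA_2$ and $\langle U,zI\rangle=\sqrt2$. Hence
$d(U)=\sqrt2>t_0\geq\sigma_1(U)$, and $U$ has order $2$ by \eqref{order}.
\end{ex}

\begin{remark}
Theorem 4.7 of \cite{C} asserts that, for an admissible function of order $k$,
a best approximant in $L^\infty(\bS_1)$ is superoptimal whenever the first $k$
singular values of the error are constant. The pair $U$, $Q$ above is a
counterexample. The step that fails is the inequality
$\sum_{j<k}t_j\leq\sum_{j<k}\esssup s_j(\Phi-Q)$, which does not follow from
lexicographic minimality. It does hold when $Q$ is superoptimal, and only that
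case is needed for Theorem 4.13 of \cite{C}.
\end{remark}

\begin{ex}
The number $k$ in Theorem \ref{main} can exceed the number of non-zero
superoptimal singular values. Let $P$ be the orthogonal projection of $\C^3$
onto $(1,1,1)^\perp$, let $W$ be the matrix that interchanges the last two
coordinates, and let $D=\diag(\bar z,\bar z,1)$. The function
\[
  \Phi=DWPD=\frac13\begin{pmatrix}
     2\bar z^2&-\bar z^2&-\bar z\\
     -\bar z^2&-\bar z^2&2\bar z\\
     -\bar z&2\bar z&-1\end{pmatrix}
\]
has singular values $1,1,0$ on $\T$. It maps $f_1=(1,-1,0)^t$ to
$(\bar z^2,0,-\bar z)^t$ and $f_2=(z,0,-1)^t$ to $(\bar z,-\bar z,0)^t$. By
\eqref{pyth}, every best approximant $F$ in the operator norm annihilates $f_1$
and $f_2$. So $(\Phi-F)(\zeta)$ agrees with $\Phi(\zeta)$ on the plane spanned
by $f_1(\zeta)$ and $f_2(\zeta)$, where $\Phi(\zeta)$ is isometric. Hence
$s_1(\Phi-F)=1$ a.e. It follows that $\Phi$ is very badly approximable and
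$(t_0,t_1,t_2)=(1,1,0)$.

The unitary-valued function $D^*WD^*$ belongs to $\cA_3$, and
$\langle\Phi,D^*WD^*\rangle=\trace P=2$. Suppose that
$\langle\Phi,\Psi\rangle=2$ for some $\Psi\in\cA_2$, and put
$\omega(\zeta)=\|\Psi(\zeta)\|$. By \eqref{trace}, $\int_\T\omega\,d\mu=1$ and
$\trace(\Phi\Psi)=2\omega$ a.e. In the Hilbert--Schmidt norm we then have,
a.e.\ on $\T$,
\[
  \|\Psi-\omega\Phi^*\|_{\bS_2}^2=\|\Psi\|_{\bS_2}^2-4\omega^2+2\omega^2\leq0,
\]
because $\rank\Psi\leq2$. The lower right entry of $\Psi$ is therefore
$-\omega/3$. Its mean is $-1/3$, which is impossible in $H^1_0$. Thus $k=3$.
\end{ex}

\end{document}
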